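\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[BMO solvability and $A_\infty$ through Green potentials]{Green potentials, BMO Dirichlet problem, and a short proof of the $A_\infty$ criterion on lower-dimensional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mayboroda and Zhao proved that the degenerate harmonic measure of an Ahlfors regular set of dimension $d<n-1$ in $\RR^n$ belongs to $A_\infty$ exactly when the Dirichlet problem is solvable in BMO. We give a short proof of both implications. The Green potential of the energy of a solution is at most the variance of its boundary data, and a single Vitali covering turns a bounded Green potential into a Carleson measure estimate. The argument needs no square function estimate, sawtooth domain, good-$\lambda$ inequality or $L^p$ solvability, and the boundary data are neither decomposed nor mollified.
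\end{abstract}

\maketitle

\section{Introduction}

Fefferman and Stein \cite{FS} characterized BMO by a Carleson measure condition on the gradient of the harmonic extension, and Fabes and Neri \cite{FN} carried this over to Lipschitz domains. For operators with rough coefficients the Carleson estimate can fail. Dindo\v{s}, Kenig and Pipher \cite{DKP} showed that in a Lipschitz domain it holds precisely when the elliptic measure is an $A_\infty$ weight. Zhao \cite{Zh} extended this to uniform domains with Ahlfors regular boundary, and Hofmann and Le \cite{HL} studied the question without connectivity. Mayboroda and Zhao \cite{MZ} obtained the equivalence for boundaries of higher co-dimension, within the elliptic theory of David, Feneuil and Mayboroda \cite{DFM}. This paper gives a simpler proof of their theorem. We begin with the setting.

\begin{defn}
A non-empty closed set $\Gamma\subset\RR^n$ is $d$-Ahlfors regular if, for some $C_0\geq 1$, the measure $\sigma=\mathcal H^d|_\Gamma$ satisfies
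\[ C_0^{-1}r^d\leq\sigma(B(q,r))\leq C_0r^d\qquad\text{for all } q\in\Gamma,\ r>0. \]
\end{defn}

Fix such a set, with $0<d<n-1$, and put $\Omega=\RR^n\setminus\Gamma$ and $\delta(X)=\dist(X,\Gamma)$. Let $L=-\divg(A\nabla)$, where $A$ is a real measurable matrix with
\begin{equation}\label{eq:A}
|A(X)\xi\cdot\zeta|\leq C_1\delta(X)^{d-n+1}|\xi||\zeta|,\qquad
A(X)\xi\cdot\xi\geq C_1^{-1}\delta(X)^{d-n+1}|\xi|^2
\end{equation}
for $X\in\Omega$ and $\xi,\zeta\in\RR^n$. Let $\omega^X$ be the harmonic measure of $L$. For $f$ in the space $C_0^0(\Gamma)$ of continuous functions with compact support, the solution of the Dirichlet problem with data $f$ is
\[ Uf(X)=\int_\Gamma f\,d\omega^X. \]
We write $\Delta=\Delta(q,r)=B(q,r)\cap\Gamma$ for a surface ball with center $q\in\Gamma$, and $T(\Delta)=B(q,r)\cap\Omega$. The harmonic measure with pole at a corkscrew point of $\Delta$ (see Lemma \ref{lm:chain}) is denoted by $\omega_\Delta$.

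\begin{defn}\label{def:Ainfty}
We write $\omega\in A_\infty(\sigma)$ if to each $\epsilon>0$ corresponds an $\eta>0$ such that
\[ \frac{\sigma(E)}{\sigma(\Delta')}<\eta\quad\Longrightarrow\quad\frac{\omega_\Delta(E)}{\omega_\Delta(\Delta')}<\epsilon \]
whenever $\Delta'\subset\Delta$ are surface balls and $E\subset\Delta'$ is a Borel set.
\end{defn}

Set $f_\Delta=\fint_\Delta f\,d\sigma$ and $\|f\|_{BMO}^2=\sup_\Delta\fint_\Delta|f-f_\Delta|^2d\sigma$.

\begin{defn}
The Dirichlet problem is BMO-solvable if there is a constant $C$ such that, for every $f\in C_0^0(\Gamma)$ and $u=Uf$,
\begin{equation}\label{eq:BMOs}
\sup_\Delta\frac1{\sigma(\Delta)}\iint_{T(\Delta)}|\nabla u|^2\delta(X)^{d-n+2}\,dX\leq C\|f\|_{BMO}^2.
\end{equation}
\end{defn}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\RR^n$ be $d$-Ahlfors regular, $0<d<n-1$, and let $A$ satisfy \eqref{eq:A}. Then $\omega\in A_\infty(\sigma)$ if and only if the Dirichlet problem is BMO-solvable. The constants in either property depend only on $n,d,C_0,C_1$ and the constants in the other.
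\end{theorem}

This is the main theorem of \cite{MZ}. It is stated there for symmetric $A$ and integer $d$, and we use neither restriction.

The hard implication is the one from $A_\infty$ to \eqref{eq:BMOs}. In \cite{DKP,Zh,MZ} the function $f$ is split into a local and a distant part. The local part is handled by $L^p$ solvability and by the bound of the square function by the non-tangential maximal function, which goes back to \cite{DJK}. In \cite{MZ} that bound requires a good-$\lambda$ inequality and a delicate study of harmonic measure along the boundary of a sawtooth domain. Later work placed the theorem in longer lists of equivalent conditions and in more general domains: see \cite{CDMT}, and \cite{CY}, which includes the non-symmetric case of Theorem \ref{thm:main}. The closest earlier approach to ours is that of Feneuil and Poggi \cite{FP}, who also avoid sawtooth domains. They obtain Carleson estimates for bounded solutions from a local square function bound and a transfer of Carleson conditions between $A_\infty$-equivalent measures.

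We do not estimate the square function at all. With $G$ the Green function of $L$, we prove that the left side of \eqref{eq:BMOs} is controlled by the first term of the chain
\[
\sup_X\iint_\Omega G(X,Y)\,A\nabla u\cdot\nabla u\,dY
\ \leq\ \frac12\sup_X\int_\Gamma|f-u(X)|^2d\omega^X
\ \lesssim\ \|f\|_{BMO}^2 .
\]
The first inequality is an integration by parts on all of $\Omega$. It involves no cut-off function, so there are no error terms to sum. The second comes from the John--Nirenberg inequality. The link with \eqref{eq:BMOs} is the following statement, in which solutions play no role.

\begin{prop}[bounded potentials give Carleson measures]\label{prop:pot}
If $\omega\in A_\infty(\sigma)$, then every non-negative Radon measure $\mu$ on $\Omega$ satisfies
\[ \sup_\Delta\frac1{\sigma(\Delta)}\iint_{T(\Delta)}\delta(Y)\,d\mu(Y)\leq C\sup_{X\in\Omega}\iint_\Omega G(X,Y)\,d\mu(Y), \]
where $C$ depends only on $n,d,C_0,C_1$ and the $A_\infty$ constants.
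\end{prop}

The ingredients have classical sources, and the simplification lies in how they are combined. In the disc, the supremum of the variance is the square of Garsia's norm, and its expression as a Green potential is the Littlewood--Paley identity \cite[Chapter VI]{Ga}. Carleson conditions weighted by the Green function were tied to BMO in \cite{JK} and \cite{DKP}. Proposition \ref{prop:pot} is a form of the transfer principle used in \cite{FP}, and its proof is an absorption argument of John--Nirenberg type. The sum over annuli in Lemma \ref{lm:var} is as in \cite{FN,MZ}.

For the converse we keep the plan of \cite{DKP}, which tests \eqref{eq:BMOs} on the logarithm of a maximal function \cite{CR,JJ}, and we shorten both of its steps. The Poincar\'e inequality on cones of \cite{MZ} is replaced by a comparison of $u$ at two heights, a variant of an idea in \cite{HL}. Mollification is unnecessary, because the maximal function is already continuous once its small radii are omitted.

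Section \ref{sect:prelim} lists what we quote, namely the basic elliptic theory of \cite{DFM} and textbook real analysis. No result first proved in \cite{MZ} is used. In particular, the square function estimate of that paper, which is of independent interest, is bypassed and not reproved. Section \ref{sect:var} bounds the Carleson norm by the variance, and Section \ref{sect:main} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sect:prelim}

We use the following conventions.
\begin{itemize}
\item Constants implicit in $\lesssim$ and $\approx$ depend on $n,d,C_0,C_1$. When $A_\infty$ or BMO-solvability is assumed, they may also depend on the constants in that assumption.
\item A surface ball comes with a center and a radius, and $s\Delta(q,r)=\Delta(q,sr)$. All subsets of $\Gamma$ that we consider are Borel sets.
\item For $Y\in\Omega$ we choose $q_Y\in\Gamma$ with $|Y-q_Y|=\delta(Y)$, and put $B_Y=B(q_Y,2\delta(Y))$ and $\Delta_Y=B_Y\cap\Gamma$.
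\item We put $dm=\delta(X)^{d-n+1}dX$. The space $W$ consists of the $u\in L^1_{loc}(\Omega)$ with $\|u\|_W=\|\nabla u\|_{L^2(dm)}<\infty$, and $W_0$ is the subspace of functions with zero trace on $\Gamma$.
\end{itemize}

On $B(Y,\delta(Y)/2)$ a constant multiple of $A$ is uniformly elliptic. Hence the usual interior estimates of Caccioppoli and Moser \cite[Chapter 8]{GT} apply there to solutions, that is, to weak solutions of $Lu=0$. The next four lemmas are taken from \cite{DFM}.

\begin{lemma}[corkscrew points and Harnack chains, Chapters 2, 8 and 11 of \cite{DFM}]\label{lm:chain}
There is $M\geq2$ such that each $\Delta=\Delta(q,r)$ has a corkscrew point, meaning a point $X_\Delta\in B(q,r)$ with $\delta(X_\Delta)\geq r/M$.

If $\delta(X),\delta(X')\geq s$ and $|X-X'|\leq\Lambda s$, then there are points $X=Y_0,\dots,Y_N=X'$ with $N\leq N_\Lambda$ and $|Y_{i+1}-Y_i|<\delta(Y_i)/4$. Moreover, every non-negative solution in $\Omega$ satisfies the Harnack inequality $u(X)\leq C_\Lambda u(X')$.
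\end{lemma}

In what follows $X_\Delta$ may be any corkscrew point, and $\omega_\Delta=\omega^{X_\Delta}$. Note that $Y$ is a corkscrew point for $\Delta_Y$.

\begin{lemma}[Dirichlet problem, Chapters 3--5 and 9 of \cite{DFM}]\label{lm:dir}\leavevmode
\begin{enumerate}[(i)]
\item A function in $W\cap C(\RR^n)$ that vanishes on $\Gamma$ lies in $W_0$. Every element of $W_0$ is a limit, for $\|\cdot\|_W$ and in $L^1_{loc}$, of functions in $C_0^\infty(\Omega)$.
\item Each $\omega^X$ is a probability measure, and $X\mapsto\omega^X(E)$ is a solution for every $E\subset\Gamma$.
\item For $f\in C_0^0(\Gamma)$, the function $Uf$ is a solution and extends continuously to $\RR^n$, with $Uf=f$ on $\Gamma$. If $f$ is also Lipschitz, and so belongs to the trace space $\dot H^{1/2}(\Gamma)$, then $Uf\in W$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Green function, Lemmas 10.1, 10.6 and 10.7 of \cite{DFM}]\label{lm:green}
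The Green function $G:\Omega\times\Omega\to[0,\infty]$ is continuous in each variable off the diagonal. For $h\in C_0^\infty(\Omega)$, the function $g(Y)=\iint_\Omega G(X,Y)h(X)\,dX$ lies in $W_0$, and
\[ \iint_\Omega A\nabla\varphi\cdot\nabla g\,dY=\iint_\Omega\varphi h\,dY\qquad\text{for all }\varphi\in W_0. \]
\end{lemma}

\begin{lemma}[estimates of harmonic measure, Chapters 8 and 11 of \cite{DFM}]\label{lm:hm}
There is $\beta>0$ such that, for all $\Delta=\Delta(q,r)$, $X\in\Omega\setminus B(q,4r)$ and $0<s\leq1$,
\begin{align}
\omega_\Delta(\Delta)&\gtrsim1,\label{eq:nondeg}\\
\omega^X(\Delta)&\lesssim r^{d-1}G(X,X_\Delta),\label{eq:CFMS}\\
\omega^X(E)&\approx\omega^X(\Delta)\,\omega_\Delta(E)&&\text{for }E\subset\Delta,\label{eq:cop}\\
\omega_{s\Delta}(E)&\lesssim s^\beta\omega_\Delta(E)&&\text{for }E\subset\Gamma\setminus\Delta.\label{eq:decay}
\end{align}
\end{lemma}

The first three estimates are non-degeneracy, comparison with the Green function, and change of poles. The last combines two boundary estimates for the solution $u(Y)=\omega^Y(E)$, which vanishes on $\Delta$. Boundary H\"older continuity and the boundary Harnack inequality give $\sup_{T(s\Delta)}u\lesssim s^\beta\sup_{T(\frac12\Delta)}u\lesssim s^\beta u(X_\Delta)$ for $s<1/4$, and for $s\geq1/4$ the Harnack inequality suffices.

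The change of poles also takes the form
\begin{equation}\label{eq:cop2}
\frac{\omega_\Delta(E)}{\omega_\Delta(\Delta')}\approx\omega_{\Delta'}(E)\qquad\text{for }E\subset\Delta'=\Delta(q',r')\subset\Delta.
\end{equation}
If $X_\Delta\notin B(q',4r')$, this is \eqref{eq:cop}. Otherwise the two balls have comparable radii, and \eqref{eq:cop2} follows from the Harnack inequality and \eqref{eq:nondeg}.

From real analysis we use the Vitali covering lemma and three standard facts on the space of homogeneous type $(\Gamma,\sigma)$. The first two are the weak $(1,1)$ bound for the Hardy--Littlewood maximal operator $\mathcal M$ and the John--Nirenberg inequality
\[ \sigma\big(\{x\in\Delta:|f-f_\Delta|>t\|f\|_{BMO}\}\big)\lesssim e^{-ct}\sigma(\Delta), \]
for which see \cite{CW}. The third is the following.

\begin{lemma}[$A_\infty$ weights, \cite{CF} and Chapter I of \cite{ST}; see also \cite{KK}]\label{lm:weights}
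Let $\nu$ be a doubling measure on $\Gamma$. Suppose that $\nu(E)/\nu(\Delta)\to0$ as $\sigma(E)/\sigma(\Delta)\to0$, uniformly over all $\Delta$ and $E\subset\Delta$. Then there are $C,\theta>0$, depending only on the constants in these hypotheses, such that each of the two ratios is at most $C$ times the other raised to the power $\theta$.
\end{lemma}

\begin{remark}
It follows that if $\omega\in A_\infty(\sigma)$, then
\begin{equation}\label{eq:power}
\omega_\Delta(E)\lesssim\Big(\frac{\sigma(E)}{\sigma(\Delta)}\Big)^\theta
\quad\text{and}\quad
\frac{\sigma(E)}{\sigma(\Delta)}\lesssim\omega_\Delta(E)^\theta\qquad\text{for }E\subset\Delta.
\end{equation}
We only have to replace the family $\{\omega_\Delta\}$ by one measure. Fix $\Delta_0$, let $\Delta_j=2^j\Delta_0$ for $j\geq0$ and $\Delta_{-1}=\emptyset$, and let $\nu$ equal $\omega_{\Delta_j}/\omega_{\Delta_j}(\Delta_0)$ on $\Delta_j\setminus\Delta_{j-1}$. By \eqref{eq:cop2}, $\nu\approx\omega_{\Delta_k}/\omega_{\Delta_k}(\Delta_0)$ on all of $\Delta_k$. Taking $\Delta_k\supset\Delta$ and using \eqref{eq:cop2} again, we get $\nu(E)/\nu(\Delta)\approx\omega_\Delta(E)$ for $E\subset\Delta$. In particular $\nu(\Delta)/\nu(2\Delta)\approx\omega_{2\Delta}(\Delta)\approx1$, and Lemma \ref{lm:weights} applies to $\nu$.
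\end{remark}

\section{Bound of the Carleson norm by the variance}\label{sect:var}

The next theorem takes the place of the square function estimate.

\begin{theorem}\label{thm:var}
Suppose $\omega\in A_\infty(\sigma)$. For $f\in C_0^0(\Gamma)$ and $u=Uf$,
\[ \sup_\Delta\frac1{\sigma(\Delta)}\iint_{T(\Delta)}|\nabla u|^2\delta(Y)^{d-n+2}\,dY\lesssim\sup_{X\in\Omega}\int_\Gamma|f-u(X)|^2d\omega^X. \]
\end{theorem}

We start with the part that does not need $A_\infty$.

\begin{lemma}[energy and variance]\label{lm:energy}
For $f\in C_0^0(\Gamma)$, $u=Uf$ and $X\in\Omega$,
\begin{equation}\label{eq:energy}
2\iint_\Omega G(X,Y)\,A\nabla u\cdot\nabla u\,dY\leq\int_\Gamma|f-u(X)|^2d\omega^X.
\end{equation}
\end{lemma}

\begin{proof}
The right side equals $v(X)$, where $v=U(f^2)-u^2$. Put $e=2A\nabla u\cdot\nabla u\geq0$. The point is that $Lv=e$ and that $v$ vanishes on $\Gamma$.

Assume first that $f$ is Lipschitz. Then $u$ and $U(f^2)$ are bounded elements of $W\cap C(\RR^n)$, so $v\in W_0$ by Lemma \ref{lm:dir}. Let $\varphi$ be Lipschitz with compact support in $\Omega$. Testing the equation for $U(f^2)$ with $\varphi$, and the equation for $u$ with $u\varphi$, we find
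\begin{equation}\label{eq:Lv}
\iint_\Omega A\nabla v\cdot\nabla\varphi\,dY=-2\iint_\Omega u\,A\nabla u\cdot\nabla\varphi\,dY=\iint_\Omega\varphi e\,dY.
\end{equation}
Take $0\leq h\in C_0^\infty(\Omega)$, and let $g\geq0$ be as in Lemma \ref{lm:green}. Choose $\varphi_k\in C_0^\infty(\Omega)$ converging to $g$ in $W$, in $L^1_{loc}$ and almost everywhere. The functions $|\varphi_k|$ are bounded in $W$ and tend to $g$ in $L^1_{loc}$, so $\nabla|\varphi_k|\rightharpoonup\nabla g$ in $L^2(dm)$. By Fatou's lemma, \eqref{eq:Lv} and Lemma \ref{lm:green},
\[ \iint_\Omega ge\,dY\leq\lim_{k\to\infty}\iint_\Omega A\nabla v\cdot\nabla|\varphi_k|\,dY=\iint_\Omega A\nabla v\cdot\nabla g\,dY=\iint_\Omega vh\,dY. \]
Now let $h$ run through an approximate identity at $X$. The right side tends to $v(X)$, and $g(Y)\to G(X,Y)$ for $Y\neq X$. Fatou's lemma gives \eqref{eq:energy}.

A general $f$ is a uniform limit of Lipschitz functions $f_k\in C_0^0(\Gamma)$. Then $Uf_k\to u$ uniformly, and the right sides of \eqref{eq:energy} converge. By the Caccioppoli inequality, $\nabla Uf_k\to\nabla u$ in $L^2_{loc}(\Omega)$, hence almost everywhere along a subsequence. Fatou's lemma applies once more.
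\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pot}]
Let $P=\sup_X\iint_\Omega G(X,Y)\,d\mu(Y)$. By monotone convergence we may assume that $\mu$ has compact support in $\Omega$. Then tents of small radius miss the support, and so
\[ K=\sup_{q\in\Gamma,\ r>0}r^{-d}\iint_{T(\Delta(q,r))}\delta\,d\mu<\infty. \]
We must show that $K\lesssim P$.

Fix $\Delta=\Delta(q,r)$ and let $X$ be a corkscrew point for $8M\Delta$, so that $\delta(X)\geq8r$. For a small $\eta>0$, consider the set where the Green function is small,
\[ Z=\{Y\in T(\Delta):G(X,Y)<\eta\,r^{-d}\delta(Y)\}. \]
Outside this set the potential controls the integral directly:
\begin{equation}\label{eq:good}
\iint_{T(\Delta)\setminus Z}\delta\,d\mu\leq\eta^{-1}r^dP.
\end{equation}

Let $Y\in Z$. Since $\delta(Y)<r$, we have $\Delta_Y\subset4\Delta$ and $X\notin4B_Y$. Thus \eqref{eq:CFMS} applies to $\Delta_Y$ and its corkscrew point $Y$, and gives
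\begin{equation}\label{eq:bad}
\omega^X(\Delta_Y)\lesssim\delta(Y)^{d-1}G(X,Y)\lesssim\eta\,r^{-d}\sigma(\Delta_Y).
\end{equation}
By the Vitali lemma there are at most countably many points $Y_j\in Z$ such that the balls $B_{Y_j}$ are disjoint and the balls $5B_{Y_j}$ cover $Z$. Put $E=\bigcup_j\Delta_{Y_j}\subset4\Delta$. Summing \eqref{eq:bad} yields $\omega^X(E)\lesssim\eta\,r^{-d}\sigma(E)\lesssim\eta$. The second inequality in \eqref{eq:power}, for the ball $8M\Delta$, then gives $\sigma(E)\lesssim\eta^\theta r^d$. Therefore
\[ \iint_Z\delta\,d\mu\leq\sum_j\iint_{T(5\Delta_{Y_j})}\delta\,d\mu\lesssim K\sum_j\sigma(\Delta_{Y_j})=K\sigma(E)\lesssim\eta^\theta r^dK. \]
We add \eqref{eq:good}, divide by $r^d$ and take the supremum over $\Delta$, to obtain
\[ K\leq\eta^{-1}P+C\eta^\theta K. \]
Choosing $\eta$ with $C\eta^\theta\leq1/2$ gives $K\leq2P/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
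Let $d\mu=A\nabla u\cdot\nabla u\,dY$. By \eqref{eq:A}, $|\nabla u|^2\delta^{d-n+2}\,dY\leq C_1\delta\,d\mu$. Apply Proposition \ref{prop:pot} to $\mu$, and then Lemma \ref{lm:energy}.
\end{proof}

\section{Equivalence of $\omega\in A_\infty(\sigma)$ and BMO-solvability}\label{sect:main}

\subsection{From $\omega\in A_\infty(\sigma)$ to BMO-solvability}

This implication is the combination of Theorem \ref{thm:var} with the next lemma.

\begin{lemma}[bound on the variance]\label{lm:var}
Suppose $\omega\in A_\infty(\sigma)$. For $f\in C_0^0(\Gamma)$, $u=Uf$ and $X\in\Omega$,
\[ \int_\Gamma|f-u(X)|^2d\omega^X\lesssim\|f\|_{BMO}^2. \]
\end{lemma}

\begin{proof}
By the John--Nirenberg inequality and the first inequality in \eqref{eq:power}, the part of $\Delta$ where $|f-f_\Delta|>t\|f\|_{BMO}$ has $\omega_\Delta$-measure $\lesssim e^{-c\theta t}$. Hence
\[ \int_\Delta|f-f_\Delta|^2d\omega_\Delta\lesssim\|f\|_{BMO}^2\qquad\text{for every }\Delta. \]
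Let $\Delta_j=2^j\Delta_X$ for $j\geq0$, and $\Delta_{-1}=\emptyset$. Comparing consecutive averages gives $|f_{\Delta_j}-f_{\Delta_0}|\lesssim j\|f\|_{BMO}$. By \eqref{eq:decay} for the ball $\Delta_{j-1}$ (when $j\geq1$) and the Harnack inequality, $\omega^X\lesssim2^{-j\beta}\omega_{\Delta_j}$ on $\Delta_j\setminus\Delta_{j-1}$. Since $u(X)$ is the $\omega^X$-mean of $f$,
\begin{align*}
\int_\Gamma|f-u(X)|^2d\omega^X\leq\int_\Gamma|f-f_{\Delta_0}|^2d\omega^X
&\lesssim\sum_{j\geq0}2^{-j\beta}\int_{\Delta_j}|f-f_{\Delta_0}|^2d\omega_{\Delta_j}\\
&\lesssim\sum_{j\geq0}2^{-j\beta}(1+j)^2\|f\|_{BMO}^2,
\end{align*}
and the series converges.
\end{proof}

\subsection{From BMO-solvability back to $\omega\in A_\infty(\sigma)$}

We prove the converse in a quantitative form.

\begin{theorem}\label{thm:conv}
Suppose the Dirichlet problem is BMO-solvable. If $E\subset\Delta$ and $\sigma(E)<\eta\,\sigma(\Delta)$, where $0<\eta<C_0^{-2}$, then
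\begin{equation}\label{eq:conv}
\omega_\Delta(E)\,\log\frac1{C_0^2\eta}\lesssim1.
\end{equation}
Consequently $\omega\in A_\infty(\sigma)$.
\end{theorem}

The first lemma extracts from \eqref{eq:BMOs} an inequality on $\Gamma$, and the second provides the functions on which to test it.

\begin{lemma}\label{lm:dual}
Suppose the Dirichlet problem is BMO-solvable. If $0\leq f\in C_0^0(\Gamma)$ vanishes outside $\Delta=\Delta(q,r)$, then $\int_\Gamma f\,d\omega_\Delta\lesssim\|f\|_{BMO}$.
\end{lemma}

\begin{proof}
Let $u=Uf$, $Y\in\Omega$ and $\rho=\delta(Y)$. We apply Moser's estimate to $u$ minus its average over $B(Y,\rho/2)$, then the Poincar\'e inequality, and then \eqref{eq:BMOs}. As $B(Y,\rho/2)\subset T(\Delta_Y)$, this gives
\begin{equation}\label{eq:osc}
\begin{aligned}
\Big(\osc_{B(Y,\rho/4)}u\Big)^2&\lesssim\rho^{2-n}\iint_{B(Y,\rho/2)}|\nabla u|^2dX\\
&\lesssim\rho^{-d}\iint_{T(\Delta_Y)}|\nabla u|^2\delta^{d-n+2}dX\lesssim\|f\|_{BMO}^2.
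\end{aligned}
\end{equation}
By Ahlfors regularity there is $q'\in\Gamma$ with $2r\leq|q'-q|\lesssim r$. The function $f$ vanishes on $\Delta'=\Delta(q',r)$. So by \eqref{eq:decay} we can fix $s\in(0,1)$, depending only on $n,d,C_0,C_1$, such that $u(X_{s\Delta'})\leq\frac12u(X_{\Delta'})$. With the Harnack inequality we get
\[ \int_\Gamma f\,d\omega_\Delta=u(X_\Delta)\lesssim u(X_{\Delta'})\leq2\big(u(X_{\Delta'})-u(X_{s\Delta'})\big). \]
Lemma \ref{lm:chain} joins $X_{\Delta'}$ to $X_{s\Delta'}$ in a bounded number of steps. By \eqref{eq:osc}, each step changes $u$ by at most $C\|f\|_{BMO}$.
\end{proof}

\begin{lemma}[continuous form of the Coifman--Rochberg lemma]\label{lm:log}
Let $E\subset\Gamma$ have positive measure, and for $s>0$ define
\[ F_s(x)=\sup_{t\geq s}\,t^{-d}\sigma(E\cap B(x,t)),\qquad x\in\Gamma. \]
Then $\log F_s$ is continuous, and $\|\log F_s\|_{BMO}\leq C(d,C_0)$.
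\end{lemma}

\begin{proof}
We have $0<F_s\leq C_0$. The inclusion $B(x,t)\subset B(y,t+|x-y|)$ shows that
\begin{equation}\label{eq:Fs}
F_s(x)\leq\Big(1+\frac{|x-y|}s\Big)^dF_s(y)\qquad\text{for }x,y\in\Gamma.
\end{equation}
So $\log F_s$ is Lipschitz with constant $d/s$. This proves the continuity, and it bounds the oscillation of $\log F_s$ on surface balls of radius at most $s$.

Now let $\Delta=\Delta(z,\rho)$ with $\rho>s$, and put $\lambda=F_\rho(z)$. By \eqref{eq:Fs} for $F_\rho$, we have $2^{-d}\lambda\leq F_\rho\leq2^d\lambda$ on $\Delta$. In particular $F_s\geq2^{-d}\lambda$ on $\Delta$. If $x\in\Delta$ and $F_s(x)>\tau\lambda$ with $\tau\geq2^d$, then this large value comes from a radius $t<\rho$, and hence $\mathcal M\chi_{E\cap2\Delta}(x)\gtrsim\tau\lambda$. Also $\sigma(E\cap2\Delta)\leq(2\rho)^d\lambda$ by the definition of $\lambda$. The weak $(1,1)$ bound therefore gives
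\[ \sigma(\{x\in\Delta:F_s(x)>\tau\lambda\})\lesssim\frac{\sigma(E\cap2\Delta)}{\tau\lambda}\lesssim\frac{\sigma(\Delta)}\tau\qquad\text{for }\tau\geq2^d. \]
Thus $\log(F_s/\lambda)$ is bounded below on $\Delta$ and has an exponentially decaying upper tail. It follows that $\fint_\Delta|\log F_s-\log\lambda|^2d\sigma\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Write $\Delta=\Delta(q,r)$. By the outer regularity of $\sigma$ we may enlarge $E$ and assume that it is a non-empty, relatively open subset of $\Delta$. With $F_s$ as in Lemma \ref{lm:log}, put
\[ f_s=\max\Big\{0,\ \log\frac{r^dF_s}{\sigma(E)}\Big\}. \]
This is a $1$-Lipschitz function of $\log F_s$, so it is continuous and $\|f_s\|_{BMO}\lesssim1$. If $x\notin2\Delta$, then $B(x,t)$ can meet $E$ only when $t>r$, and so $f_s(x)=0$. By the Harnack inequality and Lemma \ref{lm:dual},
\[ \int_\Gamma f_s\,d\omega_\Delta\lesssim\int_\Gamma f_s\,d\omega_{2\Delta}\lesssim1\qquad\text{for all }s>0. \]
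If $x\in E$, then $\Delta(x,s)\subset E$ for all small $s$. For such $s$ we have $F_s(x)\geq C_0^{-1}$, and since $\sigma(E)<C_0\eta\,r^d$, also $f_s(x)\geq\log(1/(C_0^2\eta))$. Letting $s\to0$, we obtain \eqref{eq:conv} from Fatou's lemma.

Finally, \eqref{eq:conv} for the ball $\Delta'$, together with \eqref{eq:cop2}, gives the condition in Definition \ref{def:Ainfty}. This proves Theorem \ref{thm:conv} and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
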